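\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\ox}{\otimes}
\newcommand{\oa}{\oplus}
\newcommand{\op}{\mathsf{op}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\mx}{\mathsf{mx}}
\newcommand{\Mx}{\mathsf{Mx}_{\uparrow}}
\newcommand{\Unitary}{\mathsf{Unitary}}
\newcommand{\cut}{\mathbin{;}}
\newcommand{\jux}{\mathbin{|}}

\title{Daggers and conjugations without a cyclor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cockett, Comfort, and Srinivasan proved that on a cyclic $*$-autonomous category a dagger
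gives a conjugation, and a conjugation gives a dagger, provided the given functor preserves
the cyclor. Each direction is proved by a long calculation with circuits.

This article replaces both calculations by one short argument, which rests on the uniqueness
of duals. The argument does not use a cyclor, so the theorem holds for every $*$-autonomous
category. The same notation gives brief proofs of their results on the unitary core of a
$\dagger$-isomix category.
\end{abstract}

\maketitle

\section{Introduction}

A complex matrix can be transposed, conjugated, or sent to its adjoint, and any two of these
operations determine the third. In the string diagrams of categorical quantum mechanics the
transpose is a half turn and the other two operations are reflections \cite{Sel11}. Cockett,
Comfort, and Srinivasan \cite{CCS21} defined daggers on linearly distributive categories
(LDCs), where a dagger exchanges the two tensor products and is involutive only up to a
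coherent isomorphism. Their main theorem relates these daggers to the conjugations of Egger
\cite{Egg11}. It is stated in two halves \cite[Theorems 4.11 and 4.12]{CCS21}: \emph{a cyclic
$\dagger$-$*$-autonomous category is conjugative, and a cyclic conjugative $*$-autonomous
category has a dagger.}

The new functor is just the old one composed with dualization. The difficulty is to show that
this composite is coherently involutive. In \cite{CCS21} the cyclor, which identifies left and
right duals, is used to make dualization an involution and to commute it past the given functor.
A unit and a counit are then each pasted from three cells, and they are compared by circuit
rewriting, once for each half of the theorem. Srinivasan's thesis \cite{Sri21} takes the same
route, and we know of no other proof. Both texts describe cyclicity as a requirement.

However, a half turn followed by a reflection is involutive for a more basic reason: a
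reflection reverses the sense of a turn. When the composite is applied twice, the two half turns
cancel. One never needs to know that a full turn is trivial, which is what a cyclor provides.
Theorem~\ref{main} makes this into a proof. The involutor is the comparison between two left duals
of one object, and each of its two axioms takes a line to verify. Both halves of the theorem are
proved at once and without the cyclic hypotheses. Section~\ref{example} gives a category with six
objects to which only the more general statement applies.

To avoid treating the coherence maps one at a time we work with polymaps, that is, maps with
several inputs and outputs. We assume Cockett and Seely's description of an LDC as a polycategory
\cite{CS97}, with its circuit calculus \cite{BCST96}, and prove the rest. The ingredients are not
new. That Frobenius functors act on polymaps is the functor box calculus of \cite{CS99}, and their
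correspondence with functors of polycategories is developed by Blanco \cite[\S2.3]{Bla23}. That a
dagger or conjugation exchanges left and right duals is noted in \cite{CCS21}. Beggs and Majid
\cite[Proposition 6.2]{BM09} had used this exchange, with no pivotal structure, to build right duals
in bar categories. The contribution here is to show that this exchange alone supplies all the
coherence that the theorem requires.

The other principal result of \cite{CCS21} is that each $\dagger$-isomix category has a couniversal
unitary core, which is equivalent to a dagger monoidal category. Section~\ref{unitary}, on which
Theorem~\ref{main} does not depend, proves this with polymaps as well. It treats unitary structure
as a choice of Hermitian forms. This view is found in Egger \cite{Egg11}, in Stehouwer and
Steinebrunner \cite{SS23}, in Stehouwer's symmetric monoidal version \cite{Ste24}, and in the inner
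product categories of Cockett, Kumar, and Srinivasan \cite{CKS26}. We add only the use of forms on
lists of objects, which takes the place of the fourteen diagram chases of \cite[Lemma 5.8]{CCS21}.

\medskip
\noindent\textbf{Notation:} Composition is diagrammatic, so $fg$ means $f$ followed by $g$.
Functors are applied on the left. The tensor is $\ox$, with unit $\top$, and the par is $\oa$,
with unit $\bot$. Lists of objects are written $\Gamma,\Delta$, and $()$ is the empty list.

\section{Linearly distributive categories}

This section collects the standard facts about polymaps and duals that we need.

\subsection{Polymaps}

An {\bf LDC} is a category $\X$ with monoidal structures $(\ox,\top)$ and $(\oa,\bot)$ and coherent
natural transformations
\[ \partial^L: A \ox (B \oa C) \to (A \ox B) \oa C, \qquad
   \partial^R: (A \oa B) \ox C \to A \oa (B \ox C). \]
No symmetry is assumed. A {\bf polymap} $A_1,\dots,A_n \to B_1,\dots,B_r$ is a map
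$A_1 \ox \dots \ox A_n \to B_1 \oa \dots \oa B_r$. In particular, identity maps give four polymaps,
the {\bf links}:
\[ t: A,B \to A \ox B, \qquad t_0: () \to \top, \qquad p: A \oa B \to A,B, \qquad p_0: \bot \to (). \]
We use the following description of an LDC \cite{CS97,BCST96}.

\begin{enumerate}[{\bf [P.1]}]
\item Polymaps form a planar polycategory. That is, $f: \Gamma \to \Delta_1,C,\Delta_2$ and
$g: \Gamma_1,C,\Gamma_2 \to \Delta$ have a {\bf cut}
\[ f \cut_C g: \Gamma_1,\Gamma,\Gamma_2 \to \Delta_1,\Delta,\Delta_2 \]
whenever, for each $i$, one of $\Gamma_i,\Delta_i$ is empty. Cut is unital, and an iterated cut
depends only on the planar circuit it describes.
\item The links are universal. Cutting with $t$ is a bijection from polymaps with an input
$A \ox B$ in a given position to polymaps with inputs $A,B$ there. Cutting with $t_0$ bijectively
removes an input $\top$. The links $p$ and $p_0$ do the same for outputs.
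\item The structure maps are determined by the links:
\begin{gather*}
t \cut (f \ox g) = (f,g) \cut t, \qquad (t,1) \cut t \cut a_\ox = (1,t) \cut t, \\
(t_0,1) \cut t \cut u_\ox^L = 1 = (1,t_0) \cut t \cut u_\ox^R,
\end{gather*}
dually for the par, and $t \cut \partial \cut p = p \cut_B t$ for either distributor $\partial$.
\end{enumerate}
Here $(f,g) \cut t$ denotes cutting $f$ and $g$ into the two inputs of $t$, and we omit the name of
the cut wire when it is clear.

Given an isomorphism $u$ out of each input and output object of $f$, we write $f \cdot u$ for the
result of cutting $u^{-1}$ into every input of $f$ and $u$ onto every output. This {\bf relabelling}
respects cuts, and $(f \cdot u) \cdot v = f \cdot (uv)$.

The LDC $\X^\op$ is obtained by exchanging the inputs and outputs of polymaps, which exchanges
tensor and par. The LDC $\X^\rev$ is obtained by reversing the order of both lists.

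\subsection{Linear duals}

A {\bf linear dual} $d = (\eta,\epsilon): B \dashv A$ consists of polymaps $\eta: () \to B,A$ and
$\epsilon: A,B \to ()$ satisfying the {\bf snake equations} $\eta \cut_A \epsilon = 1_B$ and
$\eta \cut_B \epsilon = 1_A$. We call $B$ a left dual of $A$, and $A$ a right dual of $B$. An
{\bf isomorphism of duals} $(v,u): d \to d'$ is a pair of isomorphisms $v: B \to B'$ and
$u: A \to A'$ which relabels $\eta$ as $\eta'$ and $\epsilon$ as $\epsilon'$.

Suppose that each wire $A$ of $f: A_1,\dots,A_n \to B_1,\dots,B_r$ has been given a left dual
$d: A^\circ \dashv A$. Cut a unit into each of $A_1,\dots,A_n$ in turn, and then a counit onto each
of $B_r,\dots,B_1$. This gives the {\bf left mate}
\[ f^d: B_r^\circ,\dots,B_1^\circ \to A_n^\circ,\dots,A_1^\circ . \]
Symmetrically, a polymap whose wires have been given right duals has a {\bf right mate}.

\begin{lem}\label{mates}
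In any LDC:
\begin{enumerate}[(i)]
\item Taking left mates and taking right mates, along the same duals, are inverse operations.
\item $1^d = 1$ and $(f \cut_C g)^d = g^d \cut_{C^\circ} f^d$.
\item Given $(v,u): d \to d'$ on each wire of $f$, we have $(f \cdot u)^{d'} = f^d \cdot v$.
\item For any $d: B \dashv A$ and $d': B' \dashv A$ there is an isomorphism $(v,1_A): d \to d'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A unit cut into a wire is undone by the corresponding counit, and conversely, by the snake
equations.

(ii) The first equation is a snake equation. In $g^d \cut_{C^\circ} f^d$ the output $C$ of $f$ is
joined to the input $C$ of $g$ through $\eta \cut_{C^\circ} \epsilon = 1_C$. What remains is
$f \cut_C g$ with a unit on each input and a counit on each output.

(iii) On each wire the copies of $u$ and $u^{-1}$ cancel, and the relabelling by $v$ remains.

(iv) Put $v = \eta' \cut_A \epsilon$ and $v' = \eta \cut_A \epsilon'$. The snake equations give
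$\eta \cut v = \eta'$ and $v \cut \epsilon' = \epsilon$. Hence $vv' = \eta \cut_A \epsilon = 1$,
and symmetrically $v'v = 1$.
\end{proof}

An LDC is {\bf $*$-autonomous} when each object $A$ has a chosen left dual $d_A: A^* \dashv A$ and a
chosen right dual ${}^*\!A$. We write $f^*$ for the left mate of $f$ along the chosen duals. For an
isomorphism $(v,u): d_A \to d_{A'}$ we have $\epsilon_{A'} = (u^{-1},v^{-1}) \cut \epsilon_A$, so
\begin{equation}\label{dualiso}
u^* = \eta_A \cut u \cut \epsilon_{A'} = v^{-1}.
\end{equation}

\section{Frobenius functors and reflections}

Next we restate the definitions of dagger and conjugation in terms of polymaps. Each list of
coherence conditions then becomes the same two equations.

\subsection{Frobenius functors}

A {\bf Frobenius functor} $F: \X \to \Y$ is a functor with a $\ox$-monoidal structure
$(m_\ox,m_\top)$ and a $\oa$-comonoidal structure $(n_\oa,n_\bot)$, called its {\bf laxors}, such that
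\begin{align*}
\textbf{[F.1]}\quad & m_\ox F(\partial^L) n_\oa = (1 \ox n_\oa)\partial^L(m_\ox \oa 1), \\
\textbf{[F.2]}\quad & m_\ox F(\partial^R) n_\oa = (n_\oa \ox 1)\partial^R(1 \oa m_\ox).
\end{align*}
It is {\bf strong} when the laxors are invertible. A {\bf polyfunctor} sends objects to objects and
polymaps $\Gamma \to \Delta$ to polymaps $F\Gamma \to F\Delta$, preserving identities and cuts.

\begin{lem}\label{dictionary}~
\begin{enumerate}[(i)]
\item Frobenius functors are the same as polyfunctors, the laxors being the images of the links.
\item A family of isomorphisms $\alpha_A: FA \to GA$ is natural, $\ox$-monoidal, and
$\oa$-comonoidal if and only if $Ff \cdot \alpha = Gf$ for all polymaps $f$.
\item An essentially surjective polyfunctor which is full and faithful on polymaps is strong.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply a polyfunctor to the equations {\bf [P.3]}. In order, the results are the naturality,
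associativity, and unit laws for the laxors, followed by {\bf [F.1]} and {\bf [F.2]}.

Conversely, a Frobenius functor sends a polymap $f$ to $m\,F(f)\,n$, where $m$ and $n$ are the
iterated laxors. Up to associators and unitors, which the laxors respect, a planar cut has one of
the forms
\[ (1 \ox f \ox 1)g, \qquad f(1 \oa g \oa 1), \qquad (1 \ox f)\partial^L(g \oa 1), \qquad
   (f \ox 1)\partial^R(1 \oa g). \]
The first two are preserved by naturality of the laxors. For the third, naturality and {\bf [F.1]} give
\[ m_\ox F\big((1 \ox f)\partial^L(g \oa 1)\big) n_\oa
   = (1 \ox F(f)n_\oa)\,\partial^L\,(m_\ox F(g) \oa 1), \]
and the fourth uses {\bf [F.2]} in the same way. The two constructions are inverse because every
polymap is obtained by cutting links onto an ordinary map.

(ii) For ordinary maps the equation is naturality. For $t,t_0$ it is monoidality, and for $p,p_0$
it is comonoidality. These generate all polymaps under cut.

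(iii) Cutting with $Ft$ is a bijection from maps $F(A \ox B) \to Y$ to polymaps $FA,FB \to Y$: this
follows from {\bf [P.2]} when $Y$ is in the image of $F$, and hence holds for all $Y$. As
$Ft = t \cut m_\ox$, the Yoneda lemma shows that $m_\ox$ is invertible. The same argument applies to
$m_\top$ and, dually, to $n_\oa$ and $n_\bot$.
\end{proof}

\subsection{Reflections}

\begin{defi}\label{dagconj}
Let $\X$ be an LDC.
\begin{enumerate}[(i)]
\item A {\bf dagger} is a strong Frobenius functor $(\_)^\dagger: \X^\op \to \X$ with a natural
isomorphism $\iota_A: A \to A^{\dagger\dagger}$, monoidal for both tensor and par, such that
$\iota_{A^\dagger} = (\iota_A^{-1})^\dagger$.
\item A {\bf conjugation} is a strong Frobenius functor $\overline{(\_)}: \X^\rev \to \X$ with a
natural isomorphism $\varepsilon_A: \overline{\overline{A}} \to A$, monoidal for both tensor and par,
such that $\varepsilon_{\overline{A}} = \overline{\varepsilon_A}$.
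\end{enumerate}
\end{defi}

These are the definitions of \cite[\S3.2, \S4.2]{CCS21} with the axioms grouped. There the laxors
$m_\ox,m_\top,n_\oa,n_\bot$ of a dagger are called
$\lambda_\ox,\lambda_\top,\lambda_\oa^{-1},\lambda_\bot^{-1}$. Axioms [$\dagger$-ldc.1--3] say that the
dagger is Frobenius, [$\dagger$-ldc.4--5] say that $\iota$ is monoidal, and [$\dagger$-ldc.6] is the last
equation of (i). For a conjugation, [CF.1, 4, 5, 7, 8] say that it is Frobenius, and [CF.2, 6] say that
$\varepsilon$ is monoidal. (The unit laxors of a conjugation are often left out, as they exist uniquely
given the other data \cite[Lemma 2.3]{Egg11}.)

Let $J$ be a polyfunctor to $\X$ from either $\X^\op$ or $\X^\rev$. In both cases $J$ acts covariantly
on isomorphisms. For an isomorphism $u: A \to B$, define $J[u]: JA \to JB$ to be $(Ju)^{-1}$ in the first
case and $Ju$ in the second. Then
\[ J[uv] = J[u]\,J[v] \qquad\text{and}\qquad J(f \cdot u) = Jf \cdot J[u]. \]

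\begin{defi}
A {\bf reflection} of $\X$ is such a polyfunctor $J$ together with isomorphisms $j_A: A \to JJA$
satisfying:
\begin{enumerate}[{\bf [R.1]}]
\item $JJf = f \cdot j$ for every polymap $f$;
\item $J[j_A] = j_{JA}$ for every object $A$.
\end{enumerate}
It is {\bf contravariant} if its domain is $\X^\op$, and {\bf covariant} if its domain is $\X^\rev$.
\end{defi}

\begin{prop}\label{reflections}
Daggers are precisely contravariant reflections, with $j = \iota$. Conjugations are precisely
covariant reflections, with $j = \varepsilon^{-1}$.
\end{prop}

\begin{proof}
By Lemma~\ref{dictionary}(i) and (ii), it only remains to see that a reflection is strong. By
{\bf [R.1]}, $JJ$ is full and faithful on polymaps, so $J$ is faithful. If $g$ is a polymap between
lists in the image of $J$, then $Jg = JJf$ for some $f$, and so $g = Jf$. Thus $J$ is full. It is
essentially surjective because of $j$, so Lemma~\ref{dictionary}(iii) applies.
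\end{proof}

\section{Daggers and conjugations in the presence of duals}

We first record how a reflection acts on duals, and then prove the theorem.

\subsection{Reflecting a dual}

Let $J$ be a reflection and let $d = (\eta,\epsilon): B \dashv A$. One of $J\eta$ and $J\epsilon$ has
type $() \to JA,JB$, and the other has type $JB,JA \to ()$. As $J$ preserves cuts and identities, they
satisfy the snake equations. They therefore form a dual in which the two sides have changed places:
\[ Jd: JA \dashv JB. \]

\begin{lem}\label{flip}
For any reflection $J$:
\begin{enumerate}[(i)]
\item $(j_B,j_A): d \to JJd$ is an isomorphism of duals.
\item If $(v,u): d \to d'$ is an isomorphism of duals, then so is $(J[u],J[v]): Jd \to Jd'$.
\item $(J(f^d))^{Jd} = Jf$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is {\bf [R.1]} for $\eta$ and $\epsilon$, and (ii) holds because $J$ respects relabelling.
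For (iii), $J(f^d)$ is $Jf$ with a unit of $Jd$ on each input and a counit of $Jd$ on each output. The
wires of $Jf$ are the left members of these duals. So $J(f^d)$ is the \emph{right} mate of $Jf$, and
Lemma~\ref{mates}(i) applies.
\end{proof}

\subsection{From one reflection to the other}

\begin{thm}\label{main}
Let $\X$ be any $*$-autonomous category. If $(\_)^\dagger$ is a dagger on $\X$, then
$\overline{A} := (A^*)^\dagger$ is a conjugation. If $\overline{(\_)}$ is a conjugation on $\X$, then
$A^\dagger := \overline{A^*}$ is a dagger.
\end{thm}

\begin{proof}
Let $(J,j)$ be a reflection, and put $KA := J(A^*)$ and $Kf := J(f^*)$. By Lemma~\ref{mates}(ii),
$(\_)^*$ is a polyfunctor $(\X^\op)^\rev \to \X$, so $K$ is a polyfunctor of the variance opposite to
that of $J$. By Proposition~\ref{reflections} it suffices to make $K$ a reflection.

The object $KA$ has two left duals, $Jd_A: JA \dashv KA$ and $d_{KA}: (KA)^* \dashv KA$.
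Lemma~\ref{mates}(iv) gives an isomorphism $(\theta_A,1): Jd_A \to d_{KA}$. Define
\[ k_A := \Big( A \xrightarrow{\;j_A\;} JJA \xrightarrow{\;J[\theta_A]\;} J((KA)^*) = KKA \Big). \]

{\bf [R.1]:} Lemmas~\ref{mates}(iii) and \ref{flip}(iii) give
$(Kf)^* = (Kf)^{Jd} \cdot \theta = Jf \cdot \theta$. Hence
\[ KKf = J(Jf \cdot \theta) = JJf \cdot J[\theta] = (f \cdot j) \cdot J[\theta] = f \cdot k. \]

{\bf [R.2]:} Lemma~\ref{flip}(i) and (ii) give isomorphisms of duals
\[ d_A \xrightarrow{\;(j_{A^*},\,j_A)\;} JJd_A \xrightarrow{\;(1,\,J[\theta_A])\;} Jd_{KA}
       \xrightarrow{\;(\theta_{KA},\,1)\;} d_{KKA}. \]
Their composite is $(j_{A^*}\theta_{KA},\,k_A)$, so $(k_A^*)^{-1} = j_{A^*}\theta_{KA}$ by
\eqref{dualiso}. Hence
\[ K[k_A] = J[(k_A^*)^{-1}] = J[j_{A^*}]\,J[\theta_{KA}] = j_{KA}\,J[\theta_{KA}] = k_{KA}. \qedhere \]
\end{proof}

Theorems 4.11 and 4.12 of \cite{CCS21} are the special case in which $\X$ has a cyclor preserved by $J$.
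A cyclor does identify the two composites $J(A^*) \cong {}^*(JA)$ and $(JA)^*$, but the proof shows that
there is no need to compare them.

An {\bf isomix category} is an LDC with an isomorphism $\m: \bot \to \top$. We may regard $\m^{-1}$ as a
polymap $() \to ()$. A Frobenius functor is {\bf isomix} when its unit laxors are invertible and it
preserves this polymap. A {\bf $\dagger$-isomix category} is an isomix category with an isomix dagger;
explicitly, $\lambda_\bot \m^\dagger = \m \lambda_\top$.

\begin{cor}
In Theorem~\ref{main}, if $\X$ and the given functor are isomix, then so is the resulting functor.
\end{cor}

\begin{proof}
The polymap $\m^{-1}$ has no wires, so it is its own mate.
\end{proof}

\subsection{An example with no cyclor}\label{example}

Let $G$ be a group and let $z \in G$ satisfy $z^2 = 1$. The discrete category on $G$ is $*$-autonomous with
\[ a \ox b = ab, \quad \top = 1, \quad a \oa b = azb, \quad \bot = z, \quad
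   a^* = a^{-1}z, \quad {}^*a = za^{-1}. \]
Inversion reverses both products and fixes both units, so it is a conjugation. Theorem~\ref{main} yields
the dagger $a^\dagger = za$. Indeed, $a^{\dagger\dagger} = a$ and
$(a \oa b)^\dagger = zazb = a^\dagger \ox b^\dagger$. A cyclor would force $a^* = {}^*a$ for all $a$, and
hence force $z$ to be central. So there is no cyclor when $z$ is a transposition in $S_3$.

\section{Unitary structure}\label{unitary}

This section treats the unitary core of a $\dagger$-isomix category. We first express the unitary axioms
in terms of links, and then read off the results of \cite[\S5]{CCS21}. We leave aside the requirement there
that the unitary objects form an essentially small class. It holds in Proposition~\ref{construction}
whenever the core is essentially small.

\subsection{Juxtaposition}

By {\bf [P.2]} there is a unique way to add an output $\bot$ or an input $\top$ to a polymap at a given
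position. By uniqueness, doing so commutes with cuts along the other wires. For $f: \Gamma \to \Delta$ and
$g: \Gamma' \to \Delta'$ in an isomix category, add a last output $\bot$ to $f$ and a first input $\top$ to
$g$, and join these by $\m$. The result is the {\bf juxtaposition}
$f \jux g: \Gamma,\Gamma' \to \Delta,\Delta'$. The mix law says that one gets the same result by joining a
first output $\bot$ of $g$ to a last input $\top$ of $f$. It holds whenever $\m$ is invertible
\cite[Lemma 6.6]{CS97a}.

The {\bf mixor} $\mx: A \ox B \to A \oa B$ is $1_A \jux 1_B$. In the symmetric case the mix law gives
$c_\ox \mx = \mx\, c_\oa$. The {\bf core} consists of the objects whose mixors with all objects, on either
side, are invertible. It contains $\top$ and $\bot$ and is closed under $\ox$ and $\oa$
\cite[Proposition 3]{BCS00}.

\begin{lem}\label{juxta}
In a $\dagger$-isomix category:
\begin{enumerate}[(i)]
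\item Juxtaposition is associative, has unit $\m^{-1}: () \to ()$, and commutes with cuts in either factor.
\item $(f \jux g)^\dagger = f^\dagger \jux g^\dagger$. In particular $\lambda_\ox \mx^\dagger = \mx\,\lambda_\oa$.
\item The identity functor with laxors $\mx,\m^{-1},1,1$ is an isomix Frobenius functor
$\Mx: (\X,\oa,\oa) \to (\X,\ox,\oa)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Adding unit wires commutes with cuts. This gives the last claim, and shows that both bracketings of
$f \jux g \jux h$ are the same chain of $f,\m,g,\m,h$. Adding an input $\top$ to $\m^{-1}: () \to ()$
gives $\m^{-1} \cut p_0$. So $f \jux \m^{-1}$ adds an output $\bot$ to $f$ and removes it again. The other
unit law is dual.

(ii) The dagger sends $p_0$ to $t_0 \cut \lambda_\top$ and $t_0$ to $\lambda_\bot^{-1} \cut p_0$, and
$\lambda_\bot \m^\dagger \lambda_\top^{-1} = \m$. It therefore turns the first description of $f \jux g$ into
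the second description of $f^\dagger \jux g^\dagger$.

(iii) The monoidal laws are (i) for identity maps. Read as polymaps with three outputs, both sides of
{\bf [F.1]} are $1 \jux p$, and both sides of {\bf [F.2]} are $p \jux 1$. The unit laxors make the functor isomix.
\end{proof}

\subsection{Unitary categories}

\begin{defi}[\cite{CCS21}]
A {\bf unitary category} is a $\dagger$-isomix category such that:
\begin{enumerate}[{\bf [U.1]}]
\item every object $A$ is in the core and has a chosen isomorphism $\varphi_A: A \to A^\dagger$;
\item $\varphi_{A^\dagger} = (\varphi_A^{-1})^\dagger$;
\item $\varphi_A \varphi_{A^\dagger} = \iota_A$;
\item $\varphi_\top = \m^{-1}\lambda_\bot$ and $\varphi_\bot = \m\lambda_\top$;
\item $\varphi_{A \ox B} = \mx(\varphi_A \oa \varphi_B)\lambda_\oa$ and
$\varphi_{A \oa B} = \mx^{-1}(\varphi_A \ox \varphi_B)\lambda_\ox$.
\end{enumerate}
An isomorphism $u: A \to B$ is {\bf unitary} if $u\varphi_B u^\dagger = \varphi_A$.

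A {\bf $\dagger$-isomix functor} is an isomix Frobenius functor $F$ with a $\ox$-monoidal and
$\oa$-comonoidal natural isomorphism $\rho: F(A^\dagger) \to (FA)^\dagger$ such that
$F(\iota)\rho = \iota\rho^\dagger$. It {\bf preserves unitary structure} if
$\varphi_{FA} = F(\varphi_A)\rho$ and $m_\top$ is unitary.
\end{defi}

A {\bf form} on a list $\Gamma$ is a polymap $h: \Gamma \to \Gamma^\dagger$. It is {\bf Hermitian} if it
equals its transpose $\iota \cut h^\dagger$, where $\iota$ is cut into every input. By
Lemma~\ref{juxta}, a juxtaposition of Hermitian forms is Hermitian. A form $\alpha$ on $A$ {\bf restricts}
along $s: \Gamma \to A$ to the form $s \cut \alpha \cut s^\dagger$. Restriction commutes with transposition,
since $\iota \cut s^{\dagger\dagger} = s \cut \iota$ by {\bf [R.1]}. By {\bf [P.2]} it is a bijection on forms
when $s$ is an isomorphism or is built from $t$ and $t_0$.

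\begin{lem}\label{forms}
Given {\bf [U.1]}, the axioms {\bf [U.2]}--{\bf [U.5]} are equivalent to the following conditions:
\begin{enumerate}[(a)]
\item each $\varphi_A$ is Hermitian;
\item $\varphi_{A \ox B}$ restricts along $t$ to $\varphi_A \jux \varphi_B$, and $\varphi_\top$ restricts along
$t_0$ to $\m^{-1}$;
\item $\mx$, $\m$, and each $\varphi_A$ are unitary.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (b) restates the first equations of {\bf [U.4]} and {\bf [U.5]}. Given these, the second equations
say that $\m$ and $\mx$ are unitary, because $\lambda_\bot\m^\dagger = \m\lambda_\top$ and
$\lambda_\ox\mx^\dagger = \mx\,\lambda_\oa$. Axiom {\bf [U.2]} says that $\varphi_A$ is unitary. Given this,
{\bf [U.3]} says that $\varphi_A = \iota\varphi_A^\dagger$.
\end{proof}

In a symmetric unitary category, a dual $(\eta,\epsilon): A \dashv B$ is {\bf unitary} if
$(\varphi_A \ox \varphi_B)\lambda_\ox\eta^\dagger = c_\ox\epsilon\lambda_\bot$ as ordinary maps.

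\begin{prop}
In a unitary category $\U$ all coherence maps are unitary. Setting
$f^\ddagger := \varphi_B f^\dagger \varphi_A^{-1}$ for $f: A \to B$ makes $(\U,\oa)$ a dagger monoidal
category, and $\Mx$ is an invertible $\dagger$-isomix functor from it to $\U$ which preserves unitary
structure. In the symmetric case unitary duals become dagger duals, so that $(\U,\oa)$ is dagger compact
closed when every object has a unitary dual.
\end{prop}

\begin{proof}
The functor $(\_)^\ddagger$ fixes objects, and $f^{\ddagger\ddagger} = \iota f^{\dagger\dagger}\iota^{-1} = f$
by (a). It commutes with $\ox$ and $\oa$ by {\bf [U.5]} and naturality. An isomorphism $u$ is unitary just
when $u^\ddagger = u^{-1}$, so unitaries are closed under composites, inverses, $\ox$, and $\oa$.

By (b) and Lemma~\ref{juxta}(i), the form on any bracketed tensor of $A_1,\dots,A_n$ and copies of $\top$
restricts along the links to $\varphi_{A_1} \jux \cdots \jux \varphi_{A_n}$. The associator and unitors of
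$\ox$ commute with the links by {\bf [P.3]}, and restriction is injective, so they are unitary. The same
holds for $c_\ox$ in the symmetric case. The axioms for $\Mx$, whose laxors are unitary by (c), now express
the coherence maps of $\oa$ and the distributors in terms of unitaries. Axioms {\bf [U.3]}--{\bf [U.5]} do the
same for $\iota$ and the maps $\lambda$. In particular $(\U,\oa,\ddagger)$ is dagger monoidal.

Take $\rho := \varphi$ for $\Mx$. It is natural by the definition of $\ddagger$, and its compatibility with
$\iota$ is (a). It is monoidal by the second equations of {\bf [U.4]} and {\bf [U.5]}. It is comonoidal because
\[ \varphi_{A \oa B}\,\mx^\dagger\lambda_\oa^{-1} = \mx^{-1}\varphi_{A \ox B}\lambda_\oa^{-1}
   = \varphi_A \oa \varphi_B, \qquad
   \varphi_\bot(\m^{-1})^\dagger\lambda_\bot^{-1} = \m\varphi_\top\lambda_\bot^{-1} = 1. \]
The unitary structure of a dagger monoidal category consists of identities, and $\m^{-1}$ is unitary, so
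unitary structure is preserved. Inverting $\rho$ and the laxors gives the inverse functor.

Finally, a dual $(\eta,\epsilon)$ of $\U$ becomes the dual $(\m\eta,\mx^{-1}\epsilon)$ of $(\U,\oa)$. If the
former is unitary, then
\[ (\m\eta)^\ddagger = \mx^{-1}(\varphi_A \ox \varphi_B)\lambda_\ox\eta^\dagger\m^\dagger\varphi_\bot^{-1}
   = \mx^{-1}c_\ox\epsilon\,\lambda_\bot\m^\dagger\varphi_\bot^{-1} = c_\oa\,\mx^{-1}\epsilon, \]
which says that the latter is a dagger dual.
\end{proof}

\subsection{The unitary core}

For a $\dagger$-isomix category $\X$, an object of $\Unitary(\X)$ is an object of the core together with an
invertible Hermitian form. The maps are all the maps of $\X$ between the underlying objects.

\begin{prop}\label{construction}
$\Unitary(\X)$ is a unitary category, and the forgetful functor to $\X$ is a full, faithful, and strict
$\dagger$-isomix functor. Any $\dagger$-isomix functor $F: \U \to \X$ from a unitary category, with values in
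the core, lifts uniquely to a $\dagger$-isomix functor $\U \to \Unitary(\X)$ preserving unitary structure.
\end{prop}

\begin{proof}
Use (b) to define the forms on $A \ox B$ and $\top$. Then use (c) to define the forms on $A \oa B$, $\bot$, and
$A^\dagger$. These forms are invertible, being given by the formulas {\bf [U.2]}, {\bf [U.4]}, and {\bf [U.5]}.
They are Hermitian because their restrictions are. The underlying objects lie in the core; for $A^\dagger$ this
is because $A^\dagger \cong A$. All structure maps and their equations are inherited from $\X$, and
Lemma~\ref{forms} gives the first claim.

A lift preserving unitary structure must send $A$ to $(FA,F(\varphi_A)\rho)$ and agree with $F$ on all other
data. This form is Hermitian:
\[ \iota\rho^\dagger F(\varphi_A)^\dagger = F(\iota)\rho F(\varphi_A)^\dagger
   = F(\iota\varphi_A^\dagger)\rho = F(\varphi_A)\rho. \]
By Lemma~\ref{dictionary}(ii) we have $F(t_0^\dagger) = \rho \cut (Ft_0)^\dagger$. So applying $F$ to (b) shows that
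$F(\varphi_\top)\rho$ restricts along $Ft_0 = t_0 \cut m_\top$ to $\m^{-1}$. Hence $m_\top$ is unitary.
\end{proof}

\section{Conclusion}

Daggers and conjugations are the two kinds of reflection of an LDC, and each exchanges left duals with right
duals. Composing a reflection with dualization therefore gives a reflection of the other kind, and uniqueness
of duals provides the coherence. In particular, every conjugative $*$-autonomous category is a model of
multiplicative dagger linear logic, whether or not its left and right duals agree.

\end{document}
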